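\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym,a4wide}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\NN{{\mathbb N}}
\def\mult{\operatorname{mult}}
\def\ini{\operatorname{in}}
\def\proof{\noindent{\bf Proof}.\ }
\def\bull{\ \vrule height .9ex width .8ex depth -.1ex \medskip}

\newtheorem{formula}{}[section]
\newtheorem{definition}[formula]{Definition}
\newtheorem{corollary}[formula]{Corollary}
\newtheorem{remark}[formula]{Remark}
\newtheorem{lemma}[formula]{Lemma}
\newtheorem{theorem}[formula]{Theorem}

\begin{document}
\title{The number and the denominators of Newton-Puiseux series of a non-holonomic $D$-module}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grigoriev proved that a non-holonomic $D$-module in two variables has a
fractional-derivatives series solution. For an operator with a characteristic
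root of multiplicity $m$ he bounded the denominators of all the series given
by his construction by $2^{m-1}$. He asked whether the bound $m$ holds, and
how the series should be counted. We answer both questions and extend the
construction to modules in any number of variables. Counted with
multiplicities, there are exactly $m$ families of series for given initial
data. At every characteristic point, singular or not, the denominator is at
most $m$ if degenerate steps are avoided, which is always possible. If they
are allowed, the optimal bound in two variables is Landau's function
$\exp((1+o(1))\sqrt{m\log m})$. This bound also holds in any dimension for a
generic leading phase. With no restriction on the dimension or the phase, the
optimal bound is $2^{m-1}$.
\end{abstract}

\vspace{4mm}
{\bf keywords:} Newton-Puiseux series for $D$-modules, fractional derivatives,
characteristic cycle, Landau's function

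\section*{Introduction}

The theorem of Newton and Puiseux gives more than the existence of an
expansion. In an asymptotic direction of multiplicity $m$ a plane curve has
exactly $m$ expansions, counted with multiplicities. They fall into classes of
conjugates, and
\begin{equation}\label{np}
m=q_1\mu_1+\cdots+q_p\mu_p,
\end{equation}
where $q_j$ is the denominator and $\mu_j$ the multiplicity of the series of
the $j$-th class \cite{Walker}. In particular, no denominator exceeds $m$.

For linear partial differential equations over a differentially closed field
$F$, Grigoriev \cite{G} introduced the {\it fractional-derivatives series}
\begin{equation}\label{series}
\sum_{i\ge0}h_iG^{(s_0-i/q)},\qquad
dG^{(s)}=(df_1)G^{(1+s)}+(df_2)G^{(s_2+s)}+\cdots+(df_k)G^{(s_k+s)}.
\end{equation}
Here $h_i,f_i\in F$, and $q$ is the common denominator of the rational numbers
$1>s_2>\cdots>s_k>0$. His main theorem \cite[Theorem 4.9]{G} gives such a
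solution for every non-holonomic module in two variables. It rests on a Newton
polygon construction for a single operator \cite[Theorem 2.5]{G}. For a linear
factor of the symbol of multiplicity $m$, one branch of that construction has
$q\le m$, and all branches have $q\le2^{m-1}$. He asks whether the last bound
can be replaced by $m$ \cite[Remark 2.8]{G}, and whether the solutions can be
counted as for curves \cite[Section 3]{G}. For a class of generic solutions he
shows that the multiplicities add up to at most the order of the operator, and
that the denominators are quasi-polynomial in the order.

In this paper we prove (\ref{np}) for $D$-modules in any number $n$ of
variables and find the optimal bounds on the denominators.

Asymptotic solutions of a single equation with fractional powers in the phase
go back to the study of the Cauchy problem \cite{FS,IP}. The series
(\ref{series}) were applied to overideals and factoring in \cite{GS}. The
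closest results in higher dimension are the formal decompositions of analytic
microdifferential systems at generic points of the characteristic variety, due
to Malgrange \cite{Malgrange} for hypersurfaces and to Rodrigues
\cite{Rodrigues} in general. Our count is a counterpart of these
decompositions for the series (\ref{series}). The proofs do not use them, and
the construction also works at singular points of the characteristic variety.
We replace the edges of a polygon by initial modules, as is done for space
curves and tropical varieties \cite{Maurer,JMM} and in the theory of slopes
and Gr\"obner fans of $D$-modules \cite{Laurent,ACG,SST}. The main outside
tool is Gabber's involutivity theorem \cite{Gabber}.

In Section~\ref{leading} we attach leading modules to a {\it phase}, that is,
to the data $f_i,s_i$. In Section~\ref{solving} we show that the corresponding
leading equations are solvable.

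In Section~\ref{constructing} we start from any $f_1$ whose gradient is a
non-zero point of the characteristic variety, of multiplicity $m$. Every branch
of the construction continues to a solution and has $q\le2^{m-1}$. Call a step
{\it degenerate} if all scalar multiples of the chosen gradient $df_k$ satisfy
the leading equations as well. Such steps can always be avoided, and every
branch which avoids them has $q\le m$ (Theorem~\ref{bounds}). Both bounds are
attained. In particular, the main theorem of \cite{G} holds for all $n$,
contrary to an assertion made without proof in \cite[Remark 4.10]{G}.

In Section~\ref{counting} we prove (\ref{np}) on a dense open part of each
component of the characteristic variety (Theorem~\ref{count}). For $n=2$ and
differential type $1$ no $f_1$ is excluded. We also give an exact count at the
remaining points.

In Section~\ref{landau} we allow degenerate steps. If $n=2$, or if $f_1$ is
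generic, then every branch has $q\le L(m)$, where $L(m)$ is the largest order
of a permutation of $m$ letters (Theorem~\ref{lan}). This is attained in two
variables for every $m$. So the question of \cite[Remark 2.8]{G} has a positive
answer without degenerate steps, and a negative one with them, already for
$m=5$.

\section{Phases and their leading modules}\label{leading}

Let $F$ be a field of characteristic $0$ with commuting derivations
$d_1,\dots,d_n$ and constants $C$. We assume it differentially closed: a finite
system of differential polynomial equations and inequations over $F$ which is
solvable in a differential field extension is solvable in $F$. Write
$df=(d_1f,\dots,d_nf)\in F^n$, $D=F[d_1,\dots,d_n]$ and
$S=F[\xi_1,\dots,\xi_n]$. We put the coefficients of operators on the left and
identify $D$ with $S$, as a vector space, by $d^\alpha\mapsto\xi^\alpha$. For a
subspace $E\subset S^l$ let $E^+$ and $E^-$ be the spans of the highest and of
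the lowest homogeneous components of its elements. In finite dimension,
$\dim E^\pm=\dim E$.

Fix a left submodule $U\subset D^l$, viewed as the system of equations
$\sum u_iH_i=0$, $u\in U$. Its {\it characteristic variety} $Z(U)\subset F^n$
is the support of $S^l/U^+$. This is a cone, and its dimension is the
differential type of $U$ \cite{Kolchin}. As in \cite{G}, $U$ is
{\it non-holonomic} if the type is at least $1$. For an irreducible component
$W$ of the support of a finitely generated $S$-module, $m_W$ denotes the length
of the module at the generic point of $W$.

\begin{definition}\label{mult}
For $v\in Z(U)$ let $\tau$ be the largest dimension of a component of $Z(U)$
through $v$. The {\em multiplicity} of $U$ at $v$ is
$m=\sum_{\dim W=\tau}m_W\mult_vW$.
\end{definition}

For a single non-zero operator $m$ is the order of vanishing of its symbol at
$v$. So for $n=2$ it is the multiplicity of a linear factor.

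Let $\lambda$ be an indeterminate with $d\lambda=0$. Let
$K=\bigcup_qF((\lambda^{-1/q}))$, and let $\deg$ denote the degree in $\lambda$
on $K$.

\begin{definition}
A {\em phase} is a sum
\begin{equation}\label{phase}
\phi=f_1\lambda+f_2\lambda^{s_2}+\cdots+f_k\lambda^{s_k}
\end{equation}
with $0\ne f_i\in F$, $df_1\ne0$ and rational $1=s_1>s_2>\cdots>s_k>0$. Its
{\em denominator} is the least common denominator of the $s_i$. The phase is
{\em admissible} if $U$ has a solution $he^\phi$ with $0\ne h\in K^l$.
\end{definition}

Here $u(he^\phi)=(u^\phi h)e^\phi$, where $u\mapsto u^\phi$ is the substitution
$d_j\mapsto d_j+d_j\phi$. The symbols $G^{(s)}=\lambda^se^\phi$ obey the rule
in (\ref{series}). Thus the fractional-derivatives series are the $he^\phi$
with $h\in F((\lambda^{-1/q}))$, where $q$ is the denominator of $\phi$.

Let $\Lambda$ be the ring of finite sums $\sum c_j\lambda^j$ with $c_j\in F$
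and $j\in\RR$. For a phase $\phi$, or for $\phi=0$, let $U_\phi$ be the
$\Lambda$-span of the $u^\phi$, $u\in U$. It is a left submodule of
$\Lambda[d_1,\dots,d_n]^l$. For real $s\ge0$ the {\it weight} and the
{\it initial form} of $u=\sum u_{j,\alpha}\lambda^jd^\alpha\neq 0$ are
$$w_s(u)=\max\{j+s|\alpha|:u_{j,\alpha}\ne0\},\qquad
\ini_su=\sum_{j+s|\alpha|=w_s(u)}u_{j,\alpha}\xi^\alpha ,$$
and $\ini_s0=0$. Initial forms are multiplicative, the product being taken in
$S$ for $s>0$ and in $D$ for $s=0$. Any weight can be made zero by multiplying
by a power of $\lambda$. Hence the {\it leading module}
$$I_s(\phi)=\{\ini_su:u\in U_\phi\}$$
is a submodule of $S^l$ for $s>0$ and of $D^l$ for $s=0$. For $s>0$ let
$Z_s(\phi)\subset F^n$ be the support of $S^l/I_s(\phi)$. The definitions give
$I_1(0)=U^+$ and, for $s>0$,
\begin{equation}\label{shift}
I_s(\phi+f\lambda^s+\cdots)=\{a(\xi+df):a\in I_s(\phi)\}.
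\end{equation}
Here and below, dots stand for terms with smaller exponents.

Let $U_{\le N}$ be the space of elements of $U$ of order at most $N$. Let
$E_s^N(\phi)$ be the space of initial forms of the elements of $U_\phi$ of
order at most $N$. The next lemma is the usual local description of a Gr\"obner
fan, cf. \cite{ACG,SST}.

\begin{lemma}\label{fan}
i) $\dim E^N_s(\phi)=\dim U_{\le N}$.

ii) $I_{s'}(\phi)=I_s(\phi)^+$ for all $s'>s$ close enough to $s\ge0$, and
$I_{s'}(\phi)=I_s(\phi)^-$ for all $s'<s$ close enough to $s>0$.

iii) There is $N$, depending only on $U$, such that $E_s^N(\phi)$ generates
$I_s(\phi)$ for all $\phi$ and all $s>0$.
\end{lemma}

\proof i) The elements of $U_\phi$ of order at most $N$ form a free
$\Lambda$-module of rank $\dim U_{\le N}$. Substitute $\lambda^s\xi$ for $\xi$,
write a basis as the rows of a matrix, and choose a maximal minor of largest
degree in $\lambda$. By Cramer's rule we get a basis over the fraction field of
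$\Lambda$ whose matrix has entries of degree $\le0$ and contains an identity
submatrix. The initial forms of its rows are a basis of $E_s^N(\phi)$.

ii) Put $E^N=E_s^N(\phi)^\pm$, with only the sign $+$ allowed for $s=0$. Then
$E^N+\sum_j\xi_jE^N\subset E^{N+1}$. So, after homogenization,
$\bigoplus_NE^N$ is a graded submodule of $F[\xi_0,\dots,\xi_n]^l$. The same
holds for $\bigoplus_NE_{s'}^N(\phi)$ when $s'>0$. The first module has
finitely many generators, each of which is the highest (lowest) component of
$\ini_su$ for some $u\in U_\phi$ of the appropriate order. For $s'$ close to
$s$ on the right (left) this component equals $\ini_{s'}u$. Hence
$E^N\subset E^N_{s'}(\phi)$ for all $N$, and i) gives equality. Take the union
over $N$.

iii) By i) all the graded modules $\bigoplus_NE_s^N(\phi)$ have the same
Hilbert function. Only finitely many monomial submodules have this Hilbert
function. Otherwise a diagonal argument would give a sequence of distinct ones
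which stabilizes in each degree. Its limit is finitely generated, so it would
be contained in, and hence equal to, almost all of its terms. Therefore the
degrees of the reduced Gr\"obner bases of our modules are bounded. \bull

Let $\phi$ be a phase with $df_1\in Z(U)$, and let $\tau,m$ be as in
Definition~\ref{mult} for $v=df_1$. For $0<s\le1$ the {\it leading cycle} is
$$Y_s(\phi)=\sum m_WW,$$
the sum over the $\tau$-dimensional components of $Z_s(\phi)$. Its support is
denoted by $|Y_s(\phi)|$. Put $\omega_\phi(s)=\deg Y_s(\phi)$ for $0<s<1$, and
write $\omega_\phi(s^-)$ for the left limit.

The {\it multiplicity} $\mu(\phi)$ of the phase is the degree of the
$\tau$-dimensional cycle of $S^l/I_0(\phi)^+$, and we put
$\omega_\phi(0)=\mu(\phi)$. Thus $\mu(\phi)$ is the typical differential
dimension of $I_0(\phi)$ if this module has type $\tau$, and is zero if its
type is smaller.

\begin{lemma}\label{polygon}
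We have $\dim Z_s(\phi)\le\tau$ for $0<s<1$. The function $\omega_\phi$ is a
non-decreasing right-continuous step function on $[0,1)$, and
\begin{equation}\label{left}
\omega_\phi(s^-)=\mult_0Y_s(\phi)\quad(0<s\le1),\qquad\omega_\phi(1^-)=m.
\end{equation}
\end{lemma}

\proof By Lemma~\ref{fan} ii) and compactness, finitely many points cut $[0,1]$
into open intervals on which $I_s(\phi)$ is constant. For a submodule
$I\subset S^l$ the module $S^l/I^+$ has the same dimension and degree as
$S^l/I$. The dimension and degree of $S^l/I^-$ are the local dimension and the
Hilbert-Samuel multiplicity of $S^l/I$ at the origin. By (\ref{shift}),
$S^l/I_1(\phi)$ at the origin is a translate of $S^l/U^+$ at $df_1$. All the
claims follow as $s$ decreases from $1$, since the multiplicity of an effective
cycle at a point is at most its degree. \bull

The points of $(0,1)$ at which $\omega_\phi$ jumps are the {\it slopes} of
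$\phi$. If $s$ is a slope then $|Y_s(\phi)|$ is not a cone, by (\ref{left}).

Let $q$ be any common denominator of the exponents of $\phi$, and put
$t=\lambda^{-1/q}$ and $U_{\phi,q}=U_\phi\cap D[t,t^{-1}]^l$. Then $U_\phi$ is
the direct sum of the $\lambda^cU_{\phi,q}$, $c\in\RR/\frac1q\ZZ$. So
$I_s(\phi)$ is spanned by the initial forms of elements of $U_{\phi,q}$. Two
monomials $\xi^\alpha,\xi^\beta$ of such a form satisfy
$s(|\alpha|-|\beta|)\in\frac1q\ZZ$. For irrational $s$ the form is therefore
homogeneous. We obtain the following.

\begin{lemma}\label{symmetry}
The slopes are rational. If $s>0$ is rational and $qr$ is the least common
denominator of $1/q$ and $s$, then $Y_s(\phi)$ is invariant under
multiplication by the $r$-th roots of unity.
\end{lemma}

\begin{remark}\label{single}
For $U=DT$ the ideal $I_s(\phi)$ is generated by $\ini_sT^\phi$. In the
notation of \cite[Section 2]{G}, let $\phi$ consist of the first $k-1$ terms. A
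monomial $c\lambda^jd^\alpha$ of $T^\phi$ gives points $(j,i)$ of the polygon
$P_k$ with $i\le|\alpha|$, and contributes $ch(df_k)^\alpha$ at $i=|\alpha|$.
Hence the slopes of $P_k$ in $(0,s_{k-1})$ are our slopes in that interval, and
the leading equation of \cite{G} is $(\ini_{s_k}T^\phi)(df_k)=0$. The
multiplicity of a generic solution in \cite[Section 3]{G} is our $\mu$.
\end{remark}

\section{Solving the leading equations}\label{solving}

For $s>0$ the condition $df\in Z_s(\phi)$ is a non-linear first-order system on
$f$, in general overdetermined. Its solvability rests on the following theorem
of Gabber \cite{Gabber}.

{\it Let $A$ be a $\QQ$-algebra with a central element $\hbar$ such that
$\hbar^2=0$ and $A/\hbar A$ is commutative and Noetherian. Let $M$ be a finitely
generated $A$-module. Suppose that $A$ and $M$ are flat over
$\QQ[\hbar]/(\hbar^2)$. Then the radical of the annihilator of $M/\hbar M$ in
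$A/\hbar A$ is closed under the bracket defined by $[a,b]=\hbar\{a,b\}$.}

Let $s\ge0$ be rational, let $q$ be a common denominator of $s$ and of the
exponents of $\phi$, and put $t=\lambda^{-1/q}$, $\hbar=\lambda^{-s}$. The
elements of $D[t,t^{-1}]$ of weight $\le0$ form the ring
$R=F[t][\hbar d_1,\dots,\hbar d_n]$. The module
\begin{equation}\label{lattice}
P=R^l/(U_\phi\cap R^l)
\end{equation}
has no $t$-torsion. By the observation preceding Lemma~\ref{symmetry}, $P/tP$
equals $S^l/I_s(\phi)$ for $s>0$ and $D^l/I_0(\phi)$ for $s=0$.

\begin{lemma}\label{exact}
Let $s>0$ be rational and let $W$ be an irreducible component of $Z_s(\phi)$.
Every non-empty Zariski open subset of $W$ contains a point $df$, $f\in F$.
\end{lemma}

\proof Apply Gabber's theorem to $R/\hbar^2R$ and $P/\hbar^2P$. The ring
$R/\hbar R=S[t]/(t^{qs})$ is commutative, and $t$ is nilpotent in it. It
follows that the ideal of the set $Z_s(\phi)$ is closed under the bracket
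$$\{a,b\}=\sum_j(a_j\,d_jb-b_j\,d_ja),\qquad a_j=\partial a/\partial\xi_j,$$
where $d_j$ acts on the coefficients. So is the ideal $\mathfrak p$ of $W$.
Indeed, take $c\notin\mathfrak p$ vanishing on the other components; then
$\{ca,cb\}\equiv c^2\{a,b\}$ modulo $\mathfrak p$ for $a,b\in\mathfrak p$.

The rest is an algebraic form of Jacobi's integration of systems in involution.
Let $v_i$ be the image of $\xi_i$ in $F(W)$. Renumber so that
$v_1,\dots,v_\rho$ is a transcendence basis. For $\alpha\in\NN^\rho$ let
$p_\alpha=v_j$ if $\alpha$ is the $j$-th unit vector $e_j$, and let $p_\alpha$
be a new indeterminate otherwise. The $p_\alpha$ are a transcendence basis over
$F$ of the field $F_1$ which they generate over $F(W)$. Extend the derivations
to $F_1$ by
$$d_jp_\alpha=p_{\alpha+e_j}\quad(j\le\rho),\qquad
d_ip_\alpha=d_1^{\alpha_1}\cdots d_\rho^{\alpha_\rho}v_i\quad(i>\rho).$$
Checking on the $p_\alpha$, we see that each $d_j$ with $j\le\rho$ commutes
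with all the derivations. Also $dp_0=v$. Put
$c_{jk}=[d_j,d_k]p_0=d_jv_k-d_kv_j$; this vanishes unless $j,k>\rho$. For
$a,b\in\mathfrak p$, differentiating $a(v)=b(v)=0$ gives
$$0=\{a,b\}(v)=-\sum_{j,k}a_j(v)b_k(v)c_{jk}.$$
Given $j,k>\rho$, take for $a$ and $b$ the minimal polynomials of $v_j$ and
$v_k$ over $F(v_1,\dots,v_\rho)$, with denominators cleared. We get $c_{jk}=0$.
Then $[d_j,d_k]p_\alpha=d^\alpha c_{jk}=0$, so all the derivations of $F_1$
commute. Since $dp_0$ is a generic point of $W$ and $F$ is differentially
closed, the lemma follows. \bull

We recall two well-known properties of $F$.

\begin{lemma}\label{injective}
The $D$-module $F$ is injective. A submodule $I\subset D^l$ is determined by
its solutions in $F^l$.
\end{lemma}

\proof The symmetric algebra over $F$ of a $D$-module is a differential domain.
Let $J\subset D$ be a left ideal and $\gamma:J\to F$ a homomorphism. The module
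$M=(F\oplus D)/\{(\gamma(a),-a):a\in J\}$ contains $F$. In its symmetric
algebra identify $1\in F\subset M$ with the unit. The quotient is a
differential domain over $F$ in which the system $ay=\gamma(a)$, $a\in J$, has
a solution. As $J$ is finitely generated, there is a solution in $F$, and
Baer's criterion applies. Similarly, for $u\notin I$ the system $Ih=0$,
$uh\ne0$ is solvable in the symmetric algebra of $D^l/I$, hence in $F$. \bull

\begin{lemma}\label{lift}
Let $\phi$ be a phase with denominator $q$. If $he^\phi$ is a solution of $U$,
then the leading coefficient of $h\in K^l$ is a solution of $I_0(\phi)$.
Conversely, every solution $h_0\in F^l$ of $I_0(\phi)$ extends to a solution
$\sum_{i\ge0}h_i\lambda^{-i/q}e^\phi$ of $U$. Thus $\phi$ is admissible if and
only if $Z_s(\phi)\ne\emptyset$ for small $s>0$. This holds if $\mu(\phi)>0$,
and it implies $0\in Z_s(\phi)$ for all $0<s\le1$.
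\end{lemma}

\proof For the first claim take the highest term of $uh=0$, $u\in U_\phi$. For
the converse use (\ref{lattice}) with $s=0$. The solution $h_0$ is a $D$-linear
map $P/tP\to F$. By Lemma~\ref{injective} it extends to a $D$-linear map
$\ell:P[t^{-1}]/tP\to F$. Then
$$u\mapsto\sum_{i\ge0}\ell(t^{-i}u)t^i$$
is a $D[t]$-linear map $P\to F[[t]]$. The images of the $l$ generators give the
required solution.

So $\phi$ is admissible exactly when $I_0(\phi)\ne D^l$, that is, when
$I_0(\phi)^+\ne S^l$. Now apply Lemma~\ref{fan} ii). It also shows that
$0\notin Z_s(\phi)$ makes $Z_{s'}(\phi)$ empty for all $0<s'<s$. \bull

\section{Constructing solutions and bounding their denominators}
\label{constructing}

For a phase (\ref{phase}) let $\phi_i$ be the sum of its first $i$ terms.

\begin{definition}
A phase with $df_1\in Z(U)$ is a {\em branch} if, for each $2\le i\le k$, the
number $s_i$ is a slope of $\phi_{i-1}$ and $df_i\in|Y_{s_i}(\phi_{i-1})|$. The
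$i$-th step is {\em degenerate} if $F\cdot df_i\subset|Y_{s_i}(\phi_{i-1})|$.
\end{definition}

By Remark~\ref{single}, for one operator in two variables these are the
branches of the construction of \cite{G}. (A choice $f_i=0$ there has the same
effect as $f_i=1$.)

\begin{lemma}\label{bezout}
Let $Y$ be an effective cycle of pure dimension $\tau$ in $F^n$, invariant
under multiplication by the $r$-th roots of unity, and let $v\in|Y|$.

i) If $Fv\not\subset|Y|$ then $r\mult_vY\le\deg Y$.

ii) If $|Y|$ is not a cone then $\mult_vY\le\deg Y-r+1$.
\end{lemma}

\proof In both cases $\tau<n$, and there are $v'\in|Y|$ and $c\in F$ with
$cv'\notin|Y|$. In i) we take $v'=v$. A general linear map
$\pi:F^n\to F^{\tau+1}$ is finite on $|Y|$, preserves the degree of $Y$, and
has $\pi(cv')\notin\pi(|Y|)$. Let $Q$ be a polynomial with divisor $\pi_*Y$.
The projection formula for multiplicities \cite[Section 4.3]{Fulton} gives
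$\mult_{\pi v}Q\ge\mult_vY$. Since $\pi_*Y$ is invariant, the degrees of the
non-zero homogeneous components of $Q$ are congruent modulo $r$.

i) The polynomial $Q(z\,\pi v)$ in $z$ is non-zero. It vanishes to order at
least $\mult_vY$ at each $r$-th root of unity.

ii) As $Q(\pi v')=0\ne Q(c\,\pi v')$, the polynomial $Q$ is not homogeneous.
Let $b\le\deg Q-r$ be the degree of its second highest component. Some
derivative of $Q$ of order $b$ is the sum of a form of positive degree and a
non-zero constant. By Euler's formula such a sum has no multiple zero. Hence
$Q$ vanishes to order at most $b+1$ at every point. \bull

Consider a branch $\phi$. Let $q_i$ be the denominator of $\phi_i$, and put
$r_i=q_i/q_{i-1}$ and $m_i=\omega_{\phi_i}(s_i^-)$. Thus $q_1=1$ and $m_1=m$.
By (\ref{shift}) and Lemma~\ref{polygon}, the cycle $Y=Y_{s_i}(\phi_{i-1})$
satisfies
$$1\le\mult_{df_i}Y=m_i,\qquad\deg Y\le m_{i-1},$$
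and $\mu(\phi)\le m_k$. Lemmas~\ref{symmetry} and \ref{bezout} ii) give
$r_i-1\le m_{i-1}-m_i$. Therefore
$$q_k=r_2\cdots r_k\le2^{\sum(r_i-1)}\le2^{m-1}.$$
If the $i$-th step is non-degenerate, Lemma~\ref{bezout} i) gives
$q_im_i\le q_{i-1}m_{i-1}$. This inequality also holds whenever $r_i=1$.

Suppose that $\mu(\phi)=0$. Since $m_k\ge1$, the phase $\phi$ has a least slope
$s$, and $s<s_k$. We have $\omega_\phi(s^-)=0<\omega_\phi(s)$. So the cycle
$Y_s(\phi)$ is non-zero and misses the origin. By Lemmas~\ref{symmetry} and
\ref{exact} it contains a point $df$. Then $\phi+f\lambda^s$ is a branch whose
last step is non-degenerate. This cannot be repeated for ever, because
$k\le q_k\le2^{m-1}$. Together with Lemma~\ref{lift} we have proved the first
of our results.

\begin{theorem}\label{bounds}
Let $U\subset F[d_1,\dots,d_n]^l$ and $f_1\in F$, $df_1\ne0$. The module $U$
has a non-zero fractional-derivatives series solution with this $f_1$ if and
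only if $df_1\in Z(U)$. In that case let $m$ be the multiplicity of $U$ at
$df_1$, and consider the branches which begin with $f_1\lambda$.

i) Every branch continues, by non-degenerate steps, to an admissible branch of
positive multiplicity.

ii) If no degenerate step of a branch $\phi$ increases the denominator, then
its denominator $q$ satisfies $q\le m$ and $q\mu(\phi)\le m$. In particular,
there is always a solution with $q\le m$.

iii) Every branch has $q\le2^{m-1}$.
\end{theorem}

Lemma~\ref{exact} for $Z_1(0)=Z(U)$ lets us choose $df_1\neq 0$ at a smooth
point of $Z(U)$ on a given component.

\begin{corollary}
A non-holonomic module in any number of variables has, for every component $W$
of $Z(U)$, a non-zero fractional-derivatives series solution with $df_1\in W$
and $q\le m_W$.
\end{corollary}

\begin{remark}
The bound in ii) is sharp for all $m,n\ge2$, cf. \cite[Remark 2.7]{G}. Take
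$T=d_1^m-d_2$ and $df_1=(0,1,0,\dots,0)$, and put $s=\deg d_1\phi$. If $s>1/m$
then $\ini_sT^\phi=(\xi_1+c)^m$ with $c\ne0$. If $s<1/m$ then
$\ini_{1/m}T^\phi=\xi_1^m-1$. So by Lemma~\ref{lift} every admissible phase
has the exponent $1/m$.
\end{remark}

\begin{remark}\label{power}
The bound in iii) is attained for $n=m+1$. Number the derivations
$d_0,\dots,d_m$ and choose $x_i\in F$ with $d_jx_i=\delta_{ij}$. Put
$$T_0=d_0,\qquad T_k=T_{k-1}d_k-d_m,\qquad T=T_{m-1}.$$
The symbol $\xi_0\cdots\xi_{m-1}$ of $T$ has multiplicity $m$ at $dx_m$. We
claim that
$$\phi=x_m\lambda+\sum_{1\le j\le m-1}(x_0+x_j)\lambda^{2^{-j}}$$
is a branch. Let $1\le k\le m-1$ and $s=2^{-k}$. As a polynomial,
$$T_{k-1}=\xi_1\cdots\xi_{k-1}\Bigl(\xi_0-\sum_{1\le j<k}
\frac{\xi_m}{\xi_1\cdots\xi_j}\Bigr).$$
After the substitution $\xi\mapsto\xi+d\phi_k$ the $j$-th fraction equals
$\lambda^{2^{-j}}-\xi_j$, up to terms of weight less than $s$. So
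$T_{k-1}^{\phi_k}$ has weight $1-s$ and initial form $\xi_0+\cdots+\xi_{k-1}$.
The recursion then gives
$$\ini_sT^{\phi_k}=\bigl((\xi_0+\cdots+\xi_{k-1})\xi_k-1\bigr)
\xi_{k+1}\cdots\xi_{m-1}.$$
This polynomial is not homogeneous and vanishes at $d(x_0+x_k)$, which proves
the claim.
\end{remark}

\section{Counting solutions with multiplicities}\label{counting}

A leading equation has a whole variety of roots $df$, and this is the obstacle
to counting. We show that after one general choice all the subsequent varieties
are unions of parallel affine spaces. These spaces then behave like the roots
of a polynomial in one variable. The proof is in the spirit of the generic
validity of Thom's condition $a_f$, cf. \cite{Hironaka}.

In this section $(\phi_0,\sigma,W)$ is of one of two kinds:
\begin{itemize}
\item[(a)] $\phi_0=0$, $\sigma=1$, and $W$ is a component of $Z(U)$ of
dimension $\tau\ge1$;
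\item[(b)] $\phi_0$ is a phase with $df_1\in Z(U)$, the rational number
$\sigma>0$ is less than its exponents, and $W$ is a component of
$Y_\sigma(\phi_0)$.
\end{itemize}

\begin{lemma}\label{parallel}
There is a dense open subset $W^\circ\subset W\setminus\{0\}$, consisting of
smooth points of $Z_\sigma(\phi_0)$, with the following property. Let
$\phi=\phi_0+f\lambda^\sigma+\cdots$ be any phase with $df\in W^\circ$, and let
$\Pi\subset F^n$ be the tangent vector space of $W$ at $df$. Then for every
rational $0<s<\sigma$ the set $Z_s(\phi)$ is a finite union of translates of
$\Pi$. In case (a) the set $W^\circ$ is stable under $F^*$, so
$W^\circ=W\setminus\{0\}$ if $W$ is a line.
\end{lemma}

\proof Take $N\ge1$ as in Lemma~\ref{fan} iii), and let $V\subset S^l$ be the
space of elements of degree at most $N$. We first place all the spaces
$E_s^N(\phi)$ in one algebraic family. For
$y=(y_\alpha)_{1\le|\alpha|\le N}$ consider the commuting nilpotent operators
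$$\Delta(y)=\sum_\alpha\frac{y_\alpha}{\alpha!}\,\partial_\xi^\alpha$$
on $V$. Write $j\phi=(d^\alpha\phi)_\alpha$. By the Leibniz rule the derivation
$u\mapsto u\phi-\phi u$ equals $\Delta(j\phi)$. Its exponential is
$u\mapsto u^\phi$.

Let $q$ be a common denominator of $\sigma$ and of the exponents of $\phi_0$.
Regard $\phi_0$ as a Laurent polynomial in $t=\lambda^{-1/q}$. For independent
parameters $t\ne0$, $\hbar\ne0$ and $y$ put
$$\varepsilon=t^{q\sigma}/\hbar,\qquad
E(t,\hbar,y)=M_\hbar\exp\bigl(t^{-q\sigma}\Delta(y)\bigr)
\exp\bigl(\Delta(j\phi_0)\bigr)U_{\le N},$$
where $(M_\hbar a)(\xi)=a(\xi/\hbar)$. Let $\Gamma$ be the closure of the set
of all $(t,\hbar,\varepsilon,y,E(t,\hbar,y))$ in the product of an affine space
and the Grassmannian of $V$. Let $\Gamma_0$ be the set of pairs $(y,E)$ with
$(0,0,0,y,E)\in\Gamma$.

Given $\phi$ and $s$, substitute $t=\lambda^{-1/q}$, $\hbar=\lambda^{-s}$ and
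$y=\lambda^{-\sigma}j(\phi-\phi_0)$. Then $\varepsilon=\lambda^{s-\sigma}$. The
proof of Lemma~\ref{fan} i) identifies the limit of this arc at
$\lambda=\infty$, and gives
\begin{equation}\label{limit}
(jf,E_s^N(\phi))\in\Gamma_0 .
\end{equation}

For $\beta\in F^n$ put $\partial_\beta=\sum\beta_i\,\partial/\partial\xi_i$.
Call a smooth point $v\in W$ {\it bad} if there are a pair $(y,E)\in\Gamma_0$
with $(y_\alpha)_{|\alpha|=1}=v$ and a vector $\beta$ tangent to $W$ at $v$
such that $\partial_\beta E\not\subset E$. The bad points form a constructible
set $B$. We claim that $B$ is not dense in $W$.

Let $\Omega\supset F$ be an algebraically closed field, let $v\in W(\Omega)$ be
generic over $F$, and let $(y,E)\in\Gamma_0(\Omega)$ lie over $v$. By curve
selection $(0,0,0,y,E)$ is the centre of an arc
$(t(z),\hbar(z),\varepsilon(z),y(z),E(z))$ in $\Gamma(\Omega[[z]])$ with
$t(z)\hbar(z)\ne0$. After a change of parameter, $t(z)$ is a power of $z$. Let
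$\delta$ be any derivation of $\Omega$ over $F$, acting coefficientwise on
$V\otimes\Omega((z))$. As $\delta t(z)=0$, it preserves the span of
$\exp(\Delta(j\phi_0))U_{\le N}$. Conjugating $\delta$ by
$M_\hbar\exp(t^{-q\sigma}\Delta(y))$, we find that $E(z)$ is stable under
$$\delta+\frac{\delta\hbar}{\hbar}\sum_i\xi_i\frac{\partial}{\partial\xi_i}
-\frac1\varepsilon\sum_\alpha\hbar^{|\alpha|-1}
\frac{\delta y_\alpha}{\alpha!}\,\partial_\xi^\alpha ,$$
all coefficients being taken along the arc. Note that
$\delta\hbar/\hbar\in\Omega[[z]]$. Hence this operator multiplied by
$-\varepsilon$ preserves $V\otimes\Omega[[z]]$, and reduces modulo $z$ to
$\partial_{\delta v}$. The space $E$ is the reduction of
$E(z)\cap(V\otimes\Omega[[z]])$, so it is stable under $\partial_{\delta v}$.
Since $v$ is generic and the characteristic is zero, the vectors $\delta v$
fill the tangent space at $v$. So $v$ is not bad, and the claim is proved.

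Obtain $W^\circ$ from $W$ by removing the closure of $B$, the origin and the
singular points of $Z_\sigma(\phi_0)$. If $df\in W^\circ$, then by
(\ref{limit}) and the choice of $N$ the module $I_s(\phi)$ is stable under
$\partial_\beta$ for $\beta\in\Pi$. By Taylor's formula $Z_s(\phi)$ is
invariant under translations by $\Pi$. Its dimension is at most
$\tau=\dim\Pi$, so it is a finite union of translates.

In case (a) take $q=1$. The space $E(t,\hbar,y)$ does not change when $t$ and
$y$ are multiplied by the same scalar. Hence $B$ is stable under $F^*$. \bull

\begin{remark}
For one operator in two variables, Lemma~\ref{parallel} says that every leading
polynomial of \cite{G} is a polynomial in the single expression
$a_1d_xf_k+a_2d_yf_k$, where $a_1d_xf_1+a_2d_yf_1$ is the chosen factor of the
symbol. A step is degenerate exactly when one takes its zero root, that is,
when $df_k$ is proportional to $df_1$. The generic solutions of
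\cite[Section 3]{G} have no such steps, so they all have $q\le m$.
\end{remark}

Fix $f$ with $df\in W^\circ$; it exists by Lemma~\ref{exact}. Put
$$F_\Pi=\{g\in F:dg\in\Pi\},$$
and choose a $C$-linear complement $F'$, so that $F=F_\Pi\oplus F'$. In
analytic language $F_\Pi$ consists of the functions constant along the
bicharacteristics, and $F'$ plays the part of the functions which vanish on a
transversal. Let $X_s$ be the set of finite sums $\sum g_i\lambda^{c_i}$ with
$g_i\in F'$ and rational $0<c_i<s$.

\begin{lemma}\label{sum}
A phase $\phi=\phi_0+f\lambda^\sigma+\cdots$ is admissible if and only if
$\mu(\phi)>0$. For every phase of this form and every rational $0<s\le\sigma$,
$$\sum_{\chi\in X_s}\mu(\phi+\chi)=\omega_\phi(s^-).$$
For $s=\sigma$ the right-hand side equals $m_W$.
\end{lemma}

\proof The first claim follows from Lemmas~\ref{lift} and \ref{parallel}, and
the last one from (\ref{shift}) and (\ref{left}).

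For $\chi\in X_s$ let $c(\chi)$ be its least exponent, with $c(0)=s$. Put
$\nu(\chi)=\omega_{\phi+\chi}(c(\chi)^-)$. Let $q(\chi)$ be the least common
denominator of the exponents of $\phi$ and of $\chi$. We make $X_s$ a tree with
root $0$, in which the successors of $\chi$ are the $\chi'=\chi+g\lambda^c$
with $0\ne g\in F'$ and rational $0<c<c(\chi)$. By (\ref{shift}) and
(\ref{left}),
$$\nu(\chi')=\mult_{dg}Y_c(\phi+\chi).$$
The components of this cycle are disjoint translates of $\Pi$. By
Lemma~\ref{exact} each contains a gradient, and therefore contains $dg$ for
exactly one $g\in F'$. This $g$ is zero only for $\Pi$ itself. So, for a fixed
$c$, the sum of the $\nu(\chi')$ is the jump of $\omega_{\phi+\chi}$ at $c$.
Adding up the jumps, we get
\begin{equation}\label{node}
\nu(\chi)=\mu(\phi+\chi)+\sum_{\chi'}\nu(\chi').
\end{equation}
Thus the vertices with $\nu>0$ form a subtree in which each vertex has finitely
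many successors. It contains every $\chi$ with $\mu(\phi+\chi)>0$.

For $0\ne g\in F'$ the line $F\cdot dg$ does not lie in a finite union of
translates of $\Pi$. Lemmas~\ref{symmetry} and \ref{bezout} i) give
$q(\chi')\nu(\chi')\le q(\chi)\nu(\chi)$. Hence the denominators are bounded on
the subtree, and so is its depth. The subtree is therefore finite, and it
remains to sum (\ref{node}) over it. \bull

Now consider case (a), with $f=f_1$. By {\it initial data} we mean a finite sum
$\psi=\sum g_i\lambda^{c_i}$ with $g_i\in F_\Pi$ and rational $0<c_i<1$. Every
phase which begins with $f_1\lambda$ can be written uniquely as
\begin{equation}\label{data}
\phi=f_1\lambda+\psi+\chi,\qquad\chi\in X_1 .
\end{equation}
Let $\Phi_\psi$ be the set of {\it all} admissible phases, whether branches or
not, with the initial data $\psi$.

The {\it conjugates} of a phase with denominator $q$ are obtained by the
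substitutions $\lambda^{1/q}\mapsto\zeta\lambda^{1/q}$, $\zeta^q=1$. There are
exactly $q$ of them. These substitutions do not change $I_0(\phi)$, and they
preserve $\Phi_0$ because $F'$ is a $C$-subspace. So Lemma~\ref{sum} yields the
analogue of (\ref{np}).

\begin{theorem}\label{count}
Let $U\subset F[d_1,\dots,d_n]^l$ be non-holonomic, let $W$ be a component of
$Z(U)$ of multiplicity $m=m_W$, and let $df_1\in W^\circ$. For any initial data
$\psi$ there are exactly $m$ admissible phases, counted with multiplicities:
each $\phi\in\Phi_\psi$ has $\mu(\phi)\ge1$, and
$$\sum_{\phi\in\Phi_\psi}\mu(\phi)=m .$$
The set $\Phi_0$ is a union of classes of conjugate phases. Their denominators
$q_j$ and multiplicities $\mu_j$ satisfy
$$q_1\mu_1+\cdots+q_p\mu_p=m.$$
If $W$ is a line, this holds for every $f_1$ with $0\ne df_1\in W$.
\end{theorem}

For instance, take one $f_1$ for each distinct linear factor of the symbol of
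an operator in two variables, and fix the initial data. Then the total number
of phases, with multiplicities, equals the order of the operator.

Case (b) of Lemma~\ref{sum} gives the count at an arbitrary point. A component
of the first leading cycle must then be counted with its degree, which is the
number of its points over a general point of a general projection to $F^\tau$.

\begin{corollary}
Let $df_1\ne0$ be any point of $Z(U)$, of multiplicity $m$. Let
$\sigma\in(0,1)$ be rational and not less than any slope of $f_1\lambda$. For
each component $W$ of $Y_\sigma(f_1\lambda)$ choose $f_W$ with
$df_W\in W^\circ$, and a corresponding set $X_\sigma^W$ as above. Then
$$\sum_W\deg W\sum_{\chi\in X_\sigma^W}
\mu(f_1\lambda+f_W\lambda^\sigma+\chi)=m .$$
\end{corollary}

\proof The inner sum is $m_W$, and
$\sum m_W\deg W=\omega_{f_1\lambda}(\sigma)=m$. \bull

The finitely many phases of Theorem~\ref{count} also control the overmodules
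of $U$, in particular the right factors of an operator.

\begin{corollary}
In the setting of Theorem~\ref{count} let $U\subset U'\subset D^l$. The
multiplicity of $W$ for $U'$ equals $\sum q_j\mu_j'$ for some integers
$0\le\mu_j'\le\mu_j$. It equals $m$ if all solutions of $U$ with phases in
$\Phi_0$ are solutions of $U'$.
\end{corollary}

\proof The leading modules of $U'$ contain those of $U$. Form the cycles and
the multiplicities $\mu'(\phi)$ for $U'$ in the same dimension $\tau$. Then
$\mu'\le\mu$, and the cycles again consist of translates of $\Pi$. So the proof
of the formula in Lemma~\ref{sum} applies to $U'$. Under the last hypothesis
the two modules $I_0(\phi)$ coincide for $\phi\in\Phi_0$, by
Lemmas~\ref{injective} and \ref{lift}. \bull

\section{Degenerate steps and Landau's function}\label{landau}

We keep the setting of Theorem~\ref{count}. Let $q_*$ be the least common
multiple of $q_1,\dots,q_p$. As $q_1+\cdots+q_p\le m$, we have $q_*\le L(m)$,
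where $L(m)$ is the largest order of a permutation of $m$ letters. Landau
\cite{Landau} proved that $\log L(m)\sim\sqrt{m\log m}$.

A degenerate step changes the initial data, so we need to know how $\Phi_\psi$
depends on $\psi$. Call $f_1$ {\it generic} if $df_1\in W^\circ$ and, after a
renumbering of the derivations, the elements
$d_1^{\alpha_1}\cdots d_\tau^{\alpha_\tau}f_1$, $\alpha\in\NN^\tau$, are
algebraically independent over some differential subfield $F_0$ over which $U$
and $W$ are defined. If $F$ is universal \cite{Kolchin}, such $f_1$ exist on
every $W$: carry out the construction of Lemma~\ref{exact} over a finitely
generated differential field of definition of $U$, $W$ and $W^\circ$.

\begin{lemma}\label{group}
Suppose that $n=2$ and $W$ is a line, or that $f_1$ is generic. Then the
exponents of every $\phi\in\Phi_\psi$ lie in the group $\Sigma$ generated by
$1/q_*$ and the exponents of $\psi$.
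\end{lemma}

\proof {\it Two variables.} We use the dressing argument familiar from the
theory of Baker functions, cf. \cite{SW}. Name the derivations $d_x,d_y$ so
that $c=d_yf_1\ne0$, and fix compatible powers $c^\nu$, $\nu\in\QQ$. For a
phase $\eta=f_1\lambda+\cdots$, for $h\in K$ and $\nu\in\NN$, Taylor's formula
gives
\begin{equation}\label{powers}
d_y^\nu(he^\eta)=\sum_{k\ge0}\binom\nu k(d_y\eta)^{\nu-k}B_k\,e^\eta,
\end{equation}
where
$$\sum_k B_k\frac{z^k}{k!}=\Bigl(\sum_{i\geq 0} d_y^ih\,\frac{z^i}{i!}\Bigr)
\exp\Bigl(\sum_{i\ge2}d_y^i\eta\,\frac{z^i}{i!}\Bigr).$$
Since $\deg B_k\le\deg h+k/2$, the sum (\ref{powers}) converges for all
$\nu\in\QQ$, and we take it as the definition of $d_y^\nu$. The identities
$$d_y^\nu d_y^{\nu'}=d_y^{\nu+\nu'},\qquad d_xd_y^\nu=d_y^\nu d_x,\qquad
d_y^\nu g=\sum_k\binom\nu k(d_y^kg)\,d_y^{\nu-k}\quad(g\in F)$$
hold on $Ke^\eta$ for $\nu,\nu'\in\NN$. After division by
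$(c\lambda)^{\nu+\nu'}$ or $(c\lambda)^\nu$, each coefficient in them is a
polynomial in $\nu,\nu'$. So they hold for rational $\nu,\nu'$. Let $\cal E$ be
the ring of formal pseudo-differential operators
$\sum_{\nu\le\nu_0}a_\nu d_y^\nu$, with $a_\nu\in F$ and with exponents having
a common denominator. We have made $Ke^\eta$ a module over ${\cal E}[d_x]$.

Let $(H_1,\dots,H_l)$ be a solution of $U$ with phase $\phi$, say with
$H_1\ne0$. The operator $d_y^\nu$ multiplies leading terms by $(c\lambda)^\nu$.
Hence $b\mapsto bH_1$ is a bijection ${\cal E}\to Ke^\phi$. Write
$$H_i=b_iH_1,\qquad d_xH_1=aH_1,\qquad a=\sum_{\nu\le1}a_\nu d_y^\nu,\quad
a_1=d_xf_1/c .$$
For $u\in U$ divide $\sum u_ib_i$ on the right by $d_x-a$. The remainder lies
in $\cal E$ and kills $H_1$, so it is zero. Therefore any solution
$H\in Ke^\eta$ of $d_x-a$ gives the solution $(b_iH)_i$ of $U$, where $b_1=1$.

Put $\partial=d_x-a_1d_y$. Its kernel in $F$ is $F_\Pi$, so
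$\partial:F'\to F$ is bijective. By (\ref{powers}),
$$e^{-\eta}(d_x-a)(he^\eta)=A(\eta)h+\partial h+(\mbox{terms of degree}<\deg h),
\qquad A(\eta)=d_x\eta-\sum_\nu a_\nu(d_y\eta)^\nu .$$
So $d_x-a$ has a non-zero solution in $Ke^\eta$ if and only if
$\deg A(\eta)\le0$. Indeed, in that case the coefficients of $h$ are found one
by one from linear first-order equations. In particular $\deg A(\phi)\le0$.

The coefficient of $\lambda$ in $A(\eta)$ is zero. For $0<s<1$ the coefficient
of $\lambda^s$ is $\partial g$ plus an expression in the higher terms of
$\eta$, where $g$ is the coefficient of $\lambda^s$ in $\eta$. We can therefore
find $\eta=f_1\lambda+\chi$, $\chi\in X_1$, with $\deg A(\eta)\le0$. Then
$\eta\in\Phi_0$, so its exponents lie in $\frac1{q_*}\ZZ$. So do the positive
exponents of $a$, since the largest exception $\nu$ would leave the term
$-a_\nu c^\nu\lambda^\nu$ in $A(\eta)$. Finally, suppose that $g\lambda^s$ is
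the highest term of $\phi$ with $s\notin\Sigma$. Then $0\ne g\in F'$, and
$A(\phi)$ contains the non-zero term $(\partial g)\lambda^s$. This is a
contradiction.

\medskip
{\it Generic $f_1$.} We first show that every $g\in F_\Pi$ equals $\delta f_1$
for a derivation $\delta$ of $F$ over $F_0$ which commutes with
$d_1,\dots,d_n$. The $d^\alpha f_1$, $\alpha\in\NN^\tau$, are a transcendence
basis over $F_0$ of the differential field $F_1=F_0\langle f_1\rangle$, and
$\Pi$ projects isomorphically onto the first $\tau$ coordinates. Define
$\delta:F_1\to F$ by $\delta d^\alpha f_1=d^\alpha g$. It commutes with
$d_1,\dots,d_\tau$. The vectors $\delta(df_1)$ and $dg$ lie in $\Pi$ and have
the same first $\tau$ coordinates, so they are equal. Hence
$[\delta,d_i]d^\alpha f_1=d^\alpha[\delta,d_i]f_1=0$ for all $i$.

The modules of K\"ahler differentials
$F\otimes_{F_1}\Omega_{F_1/F_0}\subset\Omega_{F/F_0}$ are $D$-modules, by the
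rule $d_i(a\,{\rm d}b)=(d_ia)\,{\rm d}b+a\,{\rm d}(d_ib)$. Their $D$-linear maps
to $F$ are the derivations which commute with the $d_i$. So $\delta$ extends to
$F$ by Lemma~\ref{injective}.

For such a $\delta$ and $s\in\Sigma\cap(0,1)$, the map
$\exp(\lambda^{s-1}\delta)$ is an automorphism of the differential field $K$
over $F_0$. Let $\Theta$ be the group generated by these maps. It preserves
leading terms, and it preserves the property of having exponents in $\Sigma$.
We let it act on the phases $f_1\lambda+\cdots$, regarded as elements of $K$
modulo terms of degree $\le0$. The generator above adds to a phase
$(\delta f_1)\lambda^s$ and lower terms.

The action preserves admissibility. Indeed, the equations $u^\phi h=0$, for
generators $u$ of $U$, are differential polynomial equations in $\phi,h$ over
$F_0$. The terms $\gamma$ of degree $\le0$ which appear in the exponent can be
absorbed in $h$, since $dy=y\,d\gamma$ has a non-zero solution $y\in K$.

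Let $\phi\in\Phi_\psi$ and $\theta\in\Theta$, and suppose that
$\theta\phi\notin\Phi_0$. Let $g\lambda^s$ be the highest term of the initial
data of $\theta\phi$. We claim that $s\in\Sigma$. Delete from
$\theta\phi-g\lambda^s$ the terms with exponents less than $s$, and call the
result $\eta_1$. As $dg\in\Pi$, we have $Y_s(\eta_1)=Y_s(\theta\phi)$. Hence
$\omega_{\eta_1}(s^-)\ge\mu(\theta\phi)>0$. Lemma~\ref{sum} gives
$\eta\in\Phi_0$ with $\eta-\eta_1\in X_s$. Then
$$\theta\phi-\eta=g\lambda^s+\cdots,\qquad
\phi-\theta^{-1}\eta=g\lambda^s+\cdots .$$
The exponents of $\theta^{-1}\eta$ lie in $\Sigma$. If $s\notin\Sigma$, then
$g$ is the coefficient of $\lambda^s$ in $\phi$, and (\ref{data}) gives
$g\in F'\cap F_\Pi=0$. This proves the claim.

We can now remove $g\lambda^s$ by one more generator of $\Theta$, without
changing the higher terms. The set $\Sigma\cap(0,1)$ is finite. So, starting
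from $\theta=1$, we reach $\theta\phi\in\Phi_0$ in finitely many steps. Then
the exponents of $\phi$ lie in $\Sigma$. \bull

\begin{theorem}\label{lan}
Let $df_1\ne0$ be a point of $Z(U)$ of multiplicity $m$. If $n=2$, or if $f_1$
is generic, then every branch which begins with $f_1\lambda$ has denominator at
most $L(m)$. For every $m$ there is an operator of order $m$ in two variables
for which this bound is attained.
\end{theorem}

\proof If $Z(U)=F^n$, all leading cycles are multiples of $F^n$ and there are
no slopes. Otherwise Lemma~\ref{group} applies. We show by induction that the
exponents of a branch lie in $\frac1{q_*}\ZZ$. Let this hold for $\phi$, and
let $s$ be a slope of $\phi$ less than its exponents. The cycle $Y_s(\phi)$ has
a component other than $\Pi$. This component contains $dg$ for some
$0\ne g\in F'$. By Lemma~\ref{sum} some phase $\phi+g\lambda^s+\chi$,
$\chi\in X_s$, is admissible. It has the same initial data as $\phi$, so
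Lemma~\ref{group} gives $s\in\frac1{q_*}\ZZ$. Thus the denominator of every
branch divides $q_*\le L(m)$.

Sharpness is clear for $m=1$. For $m\ge2$ choose integers
$2\le r_1<\cdots<r_p$ with least common multiple $L(m)$ and with
$b=m-\sum r_i\ge0$. Put
$$T=d_x^b\,(d_x^{r_1}-d_y)\cdots(d_x^{r_p}-d_y).$$
Its symbol is $\xi_x^m$. Take any $f_1$ with $d_xf_1=0$ and $c=d_yf_1\ne0$, and
put
$$\phi_i=f_1\,(\lambda+\lambda^{1/r_1}+\cdots+\lambda^{1/r_{i-1}}),
\qquad1\le i\le p.$$
Then
$$\ini_{1/r_i}T^{\phi_i}=(-c)^{i-1}\,(\xi_x^{r_i}-c)\,
\xi_x^{\,b+r_{i+1}+\cdots+r_p}.$$
So $1/r_i$ is a slope of $\phi_i$, and for $i<p$ the element $f_1$ solves the
leading equation. Choose $g$ with $(d_xg)^{r_p}=c$. Then
$\phi_p+g\lambda^{1/r_p}$ is a branch with denominator $L(m)$. \bull

\begin{remark}
The first case with $L(m)>m$ is $m=5$. The operator $(d_x^2-d_y)(d_x^3-d_y)$
has the branch $y\lambda+y\lambda^{1/2}+x\lambda^{1/3}$, with $q=6$ and a
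degenerate second step. So the check of $q\le m$ for $m\le7$ reported in
\cite[Remark 2.8]{G} has to be understood without degenerate steps.
\end{remark}

\begin{remark}
One case is not settled here. Fix $n\ge3$, allow degenerate steps, and let
$f_1$ be arbitrary. The largest denominator of a branch then lies between
$L(m)$ and $2^{m-1}$. By Remark~\ref{power} it equals $2^{m-1}$ for $m<n$. We
have not determined it for $m\ge n$.
\end{remark}

\end{document}
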